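\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{re}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lker}{LKer}
\DeclareMathOperator{\rker}{RKer}

\title{Long words and simple cocenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Chirvasitu's theorem that a linearly reductive quantum group with free fusion semiring is simple modulo its center. The argument treats all alphabets and fusion data at once, over any algebraically closed field, and uses neither adjoint actions nor exact sequences of Hopf algebras. The same method proves the companion theorem on free products.
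\end{abstract}

\tableofcontents

\section*{Introduction}

A linearly reductive quantum group is the object dual to a cosemisimple Hopf algebra, its representations being the comodules of that algebra. Compact quantum groups are the main source of examples. Many of them, including the free unitary groups \cite{Ban} and the quantum reflection groups \cite{BV}, have irreducible representations labelled by words, with tensor products computed by concatenating, cancelling and fusing letters. These are the free fusion semirings of Banica and Vergnioux.

The study of simple compact quantum groups began with Wang \cite{Wang09}. Chirvasitu showed that the free unitary groups are simple modulo their centers \cite{Chi12}. He then proved in \cite[Theorem 3.1]{Chi14} that the quotient by the center, called the cocenter, is simple whenever the fusion semiring is free. Our purpose is to simplify the proof of this theorem.

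The argument of \cite{Chi14}, which is the only one we know of in this generality, runs as follows. Normal quantum subgroups are converted into ad-invariant Hopf subalgebras by means of exact sequences \cite{AD} and faithful flatness \cite{ChiFF}. The cocenter is shown to be generated by the products $a_ua_u^*$, where $a_u$ is the simple comodule labelled by the word $u$. This reduces the problem to finding, in a non-trivial ad-invariant Hopf subalgebra, a word with any prescribed beginning. If the alphabet has at least two letters, such a word is obtained by conjugation, with an extra letter inserted to block cancellation. The one-letter alphabets are referred to the proofs of two theorems of Wang \cite[4.1, 4.7]{Wang09}.

We keep the reduction to words with a prescribed beginning, but find those words differently. The difficulty with a conjugate $a_wa_qa_w^*$ is that $w$ may cancel against $q$. However, if a normal quantum subgroup acts trivially on $a_q$, then it already acts trivially on some summand of the smaller comodule
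\[
  a_{wq}\,a_w^*.
\]
Here cancellation occurs only at the right end of $wq$. Once $q$ is longer than $w$, every summand therefore begins with $w$, whatever the alphabet and the fusion. This removes the case distinction and the appeal to Wang's theorems. Since the argument concerns the normal subgroup directly, exact sequences and faithful flatness are not needed either.

The fact about normal subgroups used here is not new. It is a form of the equality of left and right cosets, and follows from the Clifford theory of \cite[\S3]{Chi21}; see also \cite{Bur,DKSS}. Our contribution is its application to the summand $a_{wq}$ with $q$ long. We prove this fact, and everything else we need beyond textbook comodule theory, from the definitions. The paper is laid out as follows.

Section~\ref{se.prel} fixes the terminology and collects elementary facts about words and invariant vectors.

Section~\ref{se.center} constructs the center and finds generators for the cocenter, both by a single application of Frobenius reciprocity.

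The main result, Theorem~\ref{th.main}, is proved in Section~\ref{se.simple}.

In Section~\ref{se.free} the same argument is applied to free products, recovering \cite[Theorem 4.4]{Chi14}.

\section{Preliminaries}\label{se.prel}

As in \cite{Chi14}, the field $k$ is algebraically closed, of any characteristic, and all Hopf algebras, including those of quantum subgroups, are cosemisimple. Comodules are finite-dimensional right comodules. We write $h\mapsto h_1\otimes h_2$ for comultiplications and $v\mapsto v_0\otimes v_1$ for coactions, and refer to \cite{Mon} for background.

Let $\widehat H$ be the set of isomorphism classes of simple $H$-comodules, and $1\in\widehat H$ the trivial one. Then $H=\bigoplus_{x\in\widehat H}C_x$, where the coefficient space $C_x$ is a matrix coalgebra of dimension $(\dim x)^2$. We compute in the fusion semiring: $VW$ stands for $V\otimes W$, and $V\le W$ means that $V$ is isomorphic to a summand of $W$. The space $C_xC_z$ is the sum of the $C_y$ with $y\le xz$. We have $V^{**}\cong V$, and $\Hom^H(W,V)$ is the space of invariant vectors in $VW^*$. For simples $x,y,z$, Frobenius reciprocity reads
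\begin{equation}\label{eq.frob}
  y\le xz\iff z\le x^*y\iff x\le yz^*.
\end{equation}

\subsection{Free fusion semirings}

Let $R$ be a set with an involution $*$ and a partially defined binary operation $\circ$. For words on the alphabet $R$, put
\[
  (r_1\ldots r_m)^*=r_m^*\ldots r_1^*,\qquad
  (r_1\ldots r_m)\circ(s_1\ldots s_n)=r_1\ldots r_{m-1}(r_m\circ s_1)s_2\ldots s_n.
\]
The second expression is undefined if either word is empty or if $r_m\circ s_1$ is undefined. The length of a word $u$ is denoted by $|u|$.

\begin{de}[{\cite[10.2]{BV}}]
The fusion semiring of $H$ is \emph{free on $(R,*,\circ)$} if there is a bijection $u\mapsto a_u$ from the words on $R$ to $\widehat H$, sending the empty word to $1$, such that $a_u^*=a_{u^*}$ and
\begin{equation}\label{eq.free}
  a_ua_w=\sum_{u=vg,\ w=g^*v'}\left(a_{vv'}+a_{v\circ v'}\right).
\end{equation}
Undefined terms are omitted.
\end{de}

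Only three consequences of this rule will be used. The second is also noted in \cite[Remark 1.2]{Chi14}.

\begin{lemma}\label{le.words}
For all words $q,t,u,w$:
\begin{enumerate}
\item[(a)] $a_{wq}\le a_wa_q$;
\item[(b)] $a_ua_u^*\le a_{ut}a_{ut}^*$;
\item[(c)] if $|q|>|w|$, then every simple summand of $a_{wq}a_w^*$ is labelled by a word beginning with $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $g$ empty in \eqref{eq.free}.

(b) The terms contributed by $g$ to $a_ua_{u^*}$ are contributed by $gt$ to $a_{ut}a_{t^*u^*}$.

(c) If $wq=vg$ and $w^*=g^*v'$, then $|g|\le|w|<|q|$. So $v$ consists of $w$ followed by at least one letter, and both $vv'$ and $v\circ v'$ begin with $w$.
\end{proof}

\subsection{Normal quantum subgroups}

The following definitions are those of \cite[\S1.2]{Chi14}, after \cite{AD,Wang09}.

\begin{de}
A \emph{normal quantum subgroup} of $A$ is a surjection $\pi:A\to K$ of cosemisimple Hopf algebras for which the spaces
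\[
  \lker(\pi)=\{h\mid \pi(h_1)\otimes h_2=1\otimes h\},\qquad
  \rker(\pi)=\{h\mid h_1\otimes\pi(h_2)=h\otimes 1\}
\]
are equal. Their common value is the \emph{Hopf kernel} of $\pi$. We call $A$ \emph{simple} if, for every such $\pi$, either $\pi$ is an isomorphism or $K=k$.
\end{de}

Fix a normal quantum subgroup $\pi:A\to K$. Each $A$-comodule $V$ is also a $K$-comodule, with invariants
\[
  V^K=\{v\in V\mid v_0\otimes\pi(v_1)=v\otimes1\}.
\]
Call $V$ \emph{$K$-trivial} if $V^K=V$. This property passes to direct sums, summands, duals and tensor products. A simple $x$ is $K$-trivial exactly when $\pi(c)=\varepsilon(c)1$ for all $c\in C_x$. In particular, if all simples are $K$-trivial then $K=k$.

\begin{lemma}\label{le.normal}
Let $\pi:A\to K$ be a normal quantum subgroup.
\begin{enumerate}
\item[(a)] A simple $A$-comodule with a non-zero $K$-invariant vector is $K$-trivial.
\item[(b)] If $\pi$ is not an isomorphism, then some simple $x\ne1$ is $K$-trivial.
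\item[(c)] Let $V$ and $W$ be $A$-comodules with $V$ being $K$-trivial, and let $y\le WV$ be simple. Then $yW^*$ has a $K$-trivial simple summand.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V$ be an $A$-comodule and $v\in V^K$. Then $v_0\otimes v_1\otimes\pi(v_2)=v_0\otimes v_1\otimes1$, so $v_0\otimes v_1$ lies in $V\otimes\rker(\pi)=V\otimes\lker(\pi)$. This gives $v_0\otimes\pi(v_1)\otimes v_2=v_0\otimes1\otimes v_1$, that is, $v_0\otimes v_1\in V^K\otimes A$. Thus $V^K$ is an $A$-subcomodule of $V$.

(b) Suppose there is no such $x$. By (a), the $K$-invariants of any $A$-comodule coincide with its $A$-invariants. Hence $\Hom^K(x,y)=\Hom^A(x,y)$ for all $x,y\in\widehat A$. As $K$ is cosemisimple, the simples of $A$ stay simple and pairwise non-isomorphic over $K$. So $\pi$ maps the $C_x$ onto distinct matrix summands of $K$ of the same dimensions, and is injective.

(c) Over $K$, the comodule $WV$ is a direct sum of copies of $W$. The projection $WV\to y$ is non-zero on one of them, so $(yW^*)^K\cong\Hom^K(W,y)\ne0$. Some simple summand of $yW^*$ therefore has a non-zero $K$-invariant vector, and (a) applies.
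\end{proof}

\begin{re}
For compact quantum groups, (a) is contained in \cite[Proposition 2.1]{Wang09}. The comparison of $\Hom$ spaces in (b) also occurs in \cite[\S2]{Chi21}. The example of a Borel subgroup given there shows why the standing assumption that $K$ is cosemisimple is needed.
\end{re}

\section{Centers and cocenters}\label{se.center}

We recall the definition of the cocenter from \cite[\S2]{Chi14}, and then determine its simple comodules.

\begin{de}
A Hopf algebra map $\zeta:H\to k[\Lambda]$ to a group algebra is \emph{central} if $\zeta(h_1)\otimes h_2=\zeta(h_2)\otimes h_1$ for all $h\in H$. The \emph{center} of $H$ is the central map through which every central map factors uniquely. Its Hopf kernel $P\le H$ is the \emph{cocenter}.
\end{de}

\begin{proposition}\label{pr.cocenter}
The center exists, and the simple comodules of the cocenter are exactly the simple summands of the products
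\begin{equation}\label{eq.T}
  (x_1x_1^*)\cdots(x_nx_n^*),\qquad x_1,\ldots,x_n\in\widehat H.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq.frob}, the following conditions on $y,y'\in\widehat H$ are equivalent:
\begin{enumerate}
\item[(i)] $y\le xz$ and $y'\le xz$ for some simples $x,z$;
\item[(ii)] $y'\le xx^*y$ for some simple $x$;
\item[(iii)] $y'\le yz^*z$ for some simple $z$.
\end{enumerate}
This relation is reflexive and symmetric by (i). Let $\sim$ be its transitive closure. Iterating (ii) or (iii) shows that
\[
  y'\sim y\iff y'\le Ty\text{ for some }T\iff y'\le yT'\text{ for some }T',
\]
where $T,T'$ denote products of the form \eqref{eq.T}.

On $\Gamma=\widehat H/{\sim}$, set $[x][z]=[y]$ for any simple $y\le xz$. By (i), the choice of $y$ does not matter. Nor does the choice of representatives: if $x'\le Tx$ and $z'\le zT'$, then each simple summand of $x'z'$ lies in $TyT'$ for some simple $y\le xz$, and so is equivalent to $y$. The product is associative because the tensor product is. Thus $\Gamma$ is a group, with unit $[1]$ and $[x]^{-1}=[x^*]$.

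Define $\delta:H\to k[\Gamma]$ by $\delta(c)=\varepsilon(c)[x]$ for $c\in C_x$. This is a coalgebra map, and it is an algebra map by the definition of the product in $\Gamma$. For $c\in C_x$ we have
\[
  \delta(c_1)\otimes c_2=[x]\otimes c=\delta(c_2)\otimes c_1.
\]
So $\delta$ is central, with Hopf kernel $\bigoplus_{x\sim1}C_x$. The simples $x\sim1$ are exactly the simple summands of the products \eqref{eq.T}.

It remains to see that $\delta$ is the center. A central map $\zeta:H\to k[\Lambda]$ grades every $H$-comodule by $\Lambda$. If $v$ has degree $\lambda$, then
\[
  v_0\otimes\zeta(v_1)\otimes v_2=v_0\otimes\zeta(v_2)\otimes v_1=v_0\otimes\lambda\otimes v_1,
\]
so the homogeneous components are $H$-subcomodules. Each simple $x$ therefore has a single degree, and $\zeta(c)=\varepsilon(c)\deg(x)$ on $C_x$. Since $\deg(y)=\deg(x)\deg(z)$ whenever $y\le xz$, the degree descends to a homomorphism $\Gamma\to\Lambda$. Hence $\zeta$ factors through $\delta$, and uniquely so because $\delta$ is onto.
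\end{proof}

\begin{re}
The group $\Gamma$ is the chain group of \cite{BL,Mug}, or the universal grading group of \cite[\S3]{GN}, where it is likewise built from cosets. The description of $P$ is \cite[Proposition 2.13(b)]{Chi14}. The proofs in \cite{GN,Chi14} use the fact that $\bigoplus_x xx^*$ commutes with every object. The equivalence of (i), (ii) and (iii) does that job here.
\end{re}

\section{Simple cocenters}\label{se.simple}

We can now prove \cite[Theorem 3.1]{Chi14}.

\begin{theorem}\label{th.main}
Let $H$ be a cosemisimple Hopf algebra whose fusion semiring is free on some datum $(R,*,\circ)$. Then its cocenter $P$ is simple.
\end{theorem}
\begin{proof}
Let $\pi:P\to K$ be a normal quantum subgroup which is not an isomorphism. We must show that $K=k$. By Proposition~\ref{pr.cocenter}, it is enough to prove that the $P$-comodule $a_ua_u^*$ is $K$-trivial for every word $u$.

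Put $w=uu^*$, so that $a_w\le a_ua_u^*$ is a $P$-comodule. By Lemma~\ref{le.normal}(b), there is a $K$-trivial $P$-comodule $a_q$ with $q$ non-empty. Since $a_{q^n}\le(a_q)^n$, we may replace $q$ by a power and assume that $|q|>|w|$.

Apply Lemma~\ref{le.normal}(c) to $a_{wq}\le a_wa_q$. It gives a $K$-trivial simple summand of $a_{wq}a_w^*$. By Lemma~\ref{le.words}(c), the label of this summand begins with $w$, and so has the form $ut$. Then $a_ua_u^*\le a_{ut}a_{ut}^*$ is $K$-trivial, by Lemma~\ref{le.words}(b).
\end{proof}

\begin{re}
The argument also gives the theorem directly in the form treated in \cite{Chi14}: a Hopf subalgebra $k\ne Q\le P$ with $p_1QS(p_2)\subseteq Q$ for all $p\in P$ equals $P$. Indeed, the identity $pc=(p_1cS(p_2))p_3$ shows that $C_xQ\subseteq QC_x$ for $x\in\widehat P$. So if $V$ is a $Q$-comodule and $y\le xV$ is simple, then $y\le zx$ for some $z\in\widehat Q$, and $z\le yx^*$ by \eqref{eq.frob}. This replaces Lemma~\ref{le.normal}(c), and the proof goes through with `$Q$-comodule' in place of `$K$-trivial comodule'.
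\end{re}

Following \cite{Chi14}, we call a quantum group \emph{projectively simple} if its cocenter is simple.

\begin{ex}
The free unitary groups of size at least $2$ have free fusion semirings on two mutually dual letters \cite{Ban}. The quantum reflection groups $A_h^s(n)$, $n\ge4$, have free fusion semirings on $\mathbb Z/s\mathbb Z$, with negation as $*$ and addition as $\circ$ \cite{BV}. Both families are thus projectively simple. So are the quantum groups with the fusion rules of $SU(2)$ or $SO(3)$, which correspond to the two one-letter data.
\end{ex}

\section{Projective simplicity of free products}\label{se.free}

Let $H$ be the coproduct of a family $H_i$, $i\in I$, of cosemisimple Hopf algebras. A \emph{letter of color $i$} is a non-trivial simple $H_i$-comodule, and a word is \emph{reduced} if adjacent letters have different colors. For a reduced word $u=x_1\ldots x_n$, put $a_u=x_1\otimes\cdots\otimes x_n$.

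The $a_u$ are exactly the simple $H$-comodules, listed without repetition, as shown in \cite{Wang95} for compact quantum groups. In general this follows from the normal form in a coproduct of algebras, which exhibits $H$ as the direct sum, over reduced words, of the matrix coalgebras $C_{x_1}\otimes\cdots\otimes C_{x_n}$.

Lemma~\ref{le.words} remains true provided that $wq$ and $ut$ are reduced. Part (a) is then an equality, and (b) follows from $1\le a_ta_t^*$. For (c), tensoring a reduced word on the right with one letter can only append a letter, replace the last letter, or delete it. When $|q|>|w|$, doing this $|w|$ times to $wq$ leaves the initial segment $w$ intact.

\begin{theorem}[{\cite[Theorem 4.4]{Chi14}}]\label{th.free}
A coproduct $H$ of at least two non-trivial cosemisimple Hopf algebras is projectively simple.
\end{theorem}
\begin{proof}
If all letters are one-dimensional, then $P=k$ by Proposition~\ref{pr.cocenter}, and we are done. Otherwise fix a letter $x$ with $\dim x>1$. As $1$ occurs only once in $xx^*$, there is a letter $s\le xx^*$, of the same color as $x$.

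Given a non-empty reduced word $u$, append at most one letter to obtain a word $v$ with $vx$ reduced, and put $\widetilde u=vsv^*$. This word is reduced, begins with $u$, and ends in the color in which it begins. It labels a $P$-comodule, since $a_{\widetilde u}\le a_{vx}a_{vx}^*$.

Let $\pi:P\to K$ be normal and not an isomorphism. Choose a $K$-trivial $a_q$ with $q$ non-empty, and let $i$ be the color of its first letter. For a non-empty reduced word $u$, put $w=\widetilde u$ if $u$ does not begin in color $i$. Otherwise put $w=\widetilde u\,\widetilde r$, where $r$ is a letter of another color. In either case $a_w$ is a $P$-comodule, $w$ begins with $u$, and $w$ does not end in color $i$. In particular $wq$ is reduced.

We may assume that all labels in $a_{wq}a_w^*$ begin with $w$. If $q$ ends in color $i$, this holds because $wqw^*$ is reduced. If not, all powers of $q$ are reduced, so we can replace $q$ by a long power and use Lemma~\ref{le.words}(c).

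As before, Lemma~\ref{le.normal}(c) gives a $K$-trivial simple of the form $a_{ut}$. Hence $a_ua_u^*$ is $K$-trivial for every $u$, and $K=k$ by Proposition~\ref{pr.cocenter}.
\end{proof}

Both proofs also apply to normal quantum subgroups of $H$ itself. The resulting statement appears in \cite{Chi12} for free unitary groups and in \cite[Corollary 4.7]{Chi14} for free products.

\begin{corollary}
Let $H$ be as in Theorem~\ref{th.main} or Theorem~\ref{th.free}. Then every normal quantum subgroup $\pi:H\to K$ which is not an isomorphism is central.
\end{corollary}
\begin{proof}
Using Lemma~\ref{le.normal} with $A=H$ instead of $A=P$, the proofs above show that $xx^*$ is $K$-trivial for every $x\in\widehat H$. Every linear endomorphism of $x$ is then $K$-colinear. So over $K$, the comodule $x$ is a sum of copies of a single one-dimensional comodule. This means that $\pi(c)=\varepsilon(c)g_x$ on $C_x$, for some grouplike $g_x\in K$. Hence $K$ is a group algebra and $\pi$ is central.
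\end{proof}

\end{document}
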